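\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\up}{{\uparrow}}
\newcommand{\node}[1]{\langle #1\rangle}

\title{A characterization theorem for\\ first-order classifying toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

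\begin{document}
\maketitle

\begin{abstract}
We determine which geometric theories have a first-order classifying topos in the sense of Butz and Johnstone. They are those whose classifying topos satisfies De Morgan's law and has a Boolean open subtopos with Boolean closed complement. Over such a theory, every infinitary first-order formula is locally a formula in one propositional variable; over any other, there is a proper class of independent formulae. We also characterize the classes of structures in Grothendieck toposes which are axiomatized by a class of infinitary first-order sentences, and show that the theories above are exactly those over which a set of sentences always suffices.
\end{abstract}

\section{Introduction}

In 2009, settling a question of Moerdijk, Caramello \cite{Car} obtained the following result:

An isomorphism-closed class of $\Sigma$-structures in Grothendieck toposes is axiomatizable by a geometric theory if and only if

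(i) it is preserved by inverse images along all geometric morphisms;

(ii) it is reflected by all jointly surjective families of geometric morphisms.

Her proof identifies the class with a subtopos of the classifying topos for $\Sigma$-structures.

Moerdijk's question concerned infinitary first-order theories, and one would like to have a classifying topos, and a theorem of the same kind, for that logic itself. The geometric morphisms which preserve it are the open ones. Accordingly, Butz and Johnstone \cite{BJ} defined a \emph{first-order classifying topos} for a theory $\T$ to be a topos $\G$ such that the models of $\T$ in any topos $\F$ correspond to the open morphisms $\F\to\G$. They proved that it exists if and only if $\T$ is \emph{locally small}, meaning that in each context there is only a set of formulae up to $\T$-provable equivalence. Kamsma \cite{Kam} proved the corresponding result for sub-first-order logic, which is geometric logic with implication added, and sub-open morphisms.

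These criteria count formulae, but do not say which theories pass the count. Even for geometric theories, only particular cases appear to be known. A theory whose classifying topos is Boolean is locally small, and so is the empty theory on one propositional variable, whereas de Jongh \cite{dJ} found a proper class of inequivalent formulae in two variables (see \cite{BJ,Kam}). A related construction was used by Bezhanishvili and Kornell \cite{BK} to show that topological spaces and open maps do not have binary products.

In this paper we solve the problem for all geometric theories, over arbitrary signatures.

\begin{maintheorem}
A geometric theory has a first-order classifying topos if and only if its classifying topos satisfies De Morgan's law and has a Boolean open subtopos whose closed complement is Boolean.
\end{maintheorem}

The same condition governs the existence of a sub-first-order classifying topos, and the validity of the first-order analogue of Caramello's theorem; the full statement is Theorem \ref{main}. The restriction to geometric theories is essential, since every Grothendieck topos is the first-order classifying topos of some first-order theory \cite{BJ}. Our logic is intuitionistic throughout, and we do not address the Boolean classifying toposes of \cite{Kam}.

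In the second section we show that, under the condition of the theorem, all of first-order logic reduces to the Rieger--Nishimura lattice. In the third we show that every failure of the condition yields one and the same configuration, from which a proper class of independent formulae can be extracted. The characterization theorems are proved in the fourth section, and the last one applies them to frames and to coherent theories.

\section{Almost Boolean toposes}

All toposes are Grothendieck toposes, and we treat classes in G\"odel--Bernays set theory with global choice. `First-order' always means infinitary first-order, with set-indexed conjunctions and disjunctions and finite contexts. A \emph{theory} is a set of axioms. A formula is \emph{sub-first-order} if it is built from atomic formulae by finite conjunctions, arbitrary disjunctions, $\exists$ and $\to$.

Two formulae are \emph{equivalent} over a theory, written $\equiv$, if they have the same interpretation in each of its models in toposes. By the completeness theorems of \cite{BJ} and \cite{Kam}, this coincides with provable equivalence, for both logics.

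We shall use the following facts about open geometric morphisms (see \cite{Joh80}, \cite{JT} and section C3.1 of \cite{El}).

\begin{itemize}
\item[(O1)] The inverse image of an open morphism preserves the interpretation of all first-order formulae.
\item[(O2)] Every morphism with Boolean codomain is open.
\item[(O3)] Open surjections are stable under pullback, and every open morphism is an open surjection followed by an open inclusion.
\item[(O4)] For a locale $X$, an injective frame homomorphism $\mathcal O(X)\to\Sub_{\F}(1)$ preserving implication and all meets defines an open surjection $\F\to\Sh(X)$.
\end{itemize}

In this section and the next, $\T$ is a geometric theory, $\E$ its classifying topos and $U$ its universal model. For a context $\vec x$, let $U(\vec x)$ be the corresponding product of sorts, and $L(\vec x)$ its frame of subobjects. The elements of $L(\vec x)$ correspond to the geometric formulae in $\vec x$ up to equivalence, and as $\vec x$ varies they form a generating set for $\E$ (see \cite{TST}). We identify them with such formulae.

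The Heyting operations of $L(\vec x)$ need not be preserved in other models of $\T$. We therefore write $u^*$ and $u\Rightarrow v$ for them, and reserve $\neg$ and $\to$ for the connectives. An element $u$ is \emph{dense} if $u^*=0$; the dense elements are those of the form $v\vee v^*$.

Let $\delta$ be the largest subterminal object of $\E$ such that $\delta\times U(\vec x)\leq v$ for all $\vec x$ and all dense $v\in L(\vec x)$. We regard it as a geometric sentence, and hence as an element of each $L(\vec x)$. Excluded middle can be tested on a generating set, so $\E/\delta$ is the largest Boolean open subtopos of $\E$.

\begin{definition}
A topos is \emph{almost Boolean} if it satisfies De Morgan's law and has a Boolean open subtopos whose closed complement is Boolean.
\end{definition}

Subtoposes of Boolean toposes are Boolean, so for $\E$ we may take this open subtopos to be $\E/\delta$. Testing on generators again, we see that $\E$ is almost Boolean if and only if
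\begin{equation}\label{laws}
u^*\vee u^{**}=1\qquad\text{and}\qquad u\vee(u\Rightarrow\delta)=1
\end{equation}
for all $\vec x$ and all $u\in L(\vec x)$.

Let $R_0$ be the free Heyting algebra on one generator, and call its elements other than $\top$ \emph{proper}. From its description by Rieger and Nishimura \cite{Rie,Nis} we need only that it is infinite and that

\begin{itemize}
\item[(R1)] each proper element has finitely many elements below it;
\item[(R2)] each proper element lies below all but finitely many elements.
\end{itemize}

In particular, finitely many proper elements have a proper upper bound. Let $d$ be the infinitary disjunction of all the proper elements, and put $R=R_0\cup\{d\}$.

Up to equivalence, $R$ is closed under $\wedge$, $\vee$ and $\to$. The only case which is not immediate is $d\to r$ with $r$ proper. This is the conjunction of the elements $s\to r$ for $s$ proper. One of them, say $t$, is proper, and by (R1) there are only finitely many elements $t\wedge(s\to r)$, so the conjunction lies in $R_0$.

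For $r\in R$, let $r(\delta)$ be the sentence obtained by substituting $\delta$ for the generator.

\begin{proposition}\label{normal}
Suppose that $\E$ is almost Boolean. Then for every first-order formula $\phi(\vec x)$ there are $u_r\in L(\vec x)$, for $r\in R$, such that $\bigvee_r u_r=1$ and $u_r\wedge\phi\equiv u_r\wedge r(\delta)$ for each $r$. Consequently
\begin{equation}\label{nf}
\phi\;\equiv\;\bigvee_{r\in R}\bigl(u_r\wedge r(\delta)\bigr)\;\equiv\;\bigwedge_{r\in R}\bigl(u_r\to r(\delta)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $r(\delta)$ to $r$. Say that $\phi$ is \emph{tame on} $c\in L(\vec x)$ if $c$ is a join of elements, under each of which $\phi$ is equivalent to a member of $R$. Say that $\phi$ is \emph{tame} if it is tame on $1$. We must show that every formula is tame; the equivalences (\ref{nf}) then follow by reasoning under each $u_r$.

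A formula which is tame on each member of a family is tame on its join. Tame formulae are closed under $\wedge$, $\vee$ and $\to$, since $R$ is.

Write $u'$ for $u\Rightarrow\delta$. By (\ref{laws}), the elements above $\delta$ form a complete Boolean algebra $B$, with bottom element $\delta$ and complementation $b\mapsto b'$. Its meets and non-empty joins are those of $L(\vec x)$. Also $u^{**}\wedge\delta=u\wedge\delta$ for all $u$, because $\delta\leq u\vee u^*$.

\emph{Step 1: geometric formulae are tame.} The formula $u$ is equivalent to $\bot$ under $u^*$, to $\top$ under $u$, and to $\delta$ under $u^{**}\wedge u'$. These three elements have join $1$ by (\ref{laws}).

\emph{Step 2: in proving a formula $\phi$ tame, we may assume that $\delta$ implies $\phi$.} A model satisfying $\delta$ is classified by a morphism into $\E/\delta$, and a model satisfying $\neg\delta$ by a morphism into the closed complement. Both toposes are Boolean, so by (O1) and (O2) these morphisms preserve $\phi$. The interpretation of $\phi$ in either subtopos is the restriction of an element of $L(\vec x)$. Hence there are $u,v\in L(\vec x)$ with
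\[
\phi\wedge\delta\equiv u\wedge\delta,\qquad \phi\wedge\neg\delta\equiv v\wedge\neg\delta .
\]
Under $u^*$, the formula $\phi$ implies $\neg\delta$, so it is equivalent to the tame formula $v\wedge\neg\delta$. As $u^*\vee u^{**}=1$, it remains to prove that $\phi$ is tame on $u^{**}$, and under this hypothesis $\delta$ implies $\phi$.

\emph{Step 3: if the $v_r$ are geometric, then $J=\bigvee_{r\in R}(v_r\wedge r)$ is tame.} Since $d$ is the disjunction of the proper elements, we may absorb $v_d$ into the other $v_r$ and let $r$ range over $R_0$. Put $b_r=v_r\vee\delta\in B$. Under the assumption of Step 2,
\[
J\equiv\delta\vee\bigvee_{r\in R_0}(b_r\wedge r).
\]
For proper $s$ let $e_s=\bigvee\{b_r\mid r\not\leq s\}$, and let $e=\bigwedge_s e_s$. As $B$ is Boolean, $e$ and the $e_s'$ have join $1$.

Under $e_s'$, the disjuncts with $r\not\leq s$ imply $\delta$ and can be omitted. By (R1), finitely many remain, so $J$ is tame on $e_s'$.

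Now let $t$ be proper. By (R2) there is a proper $s$ above all the elements which are not above $t$. Then $e\leq e_s\leq\bigvee\{b_r\mid r\geq t\}$, so $t$ implies $J$ under $e$. As $t$ was arbitrary, $J$ is equivalent under $e$ to $d\vee b_{\top}$, which is tame.

\emph{Step 4: if the $v_r$ are geometric, then $C=\bigwedge_{r\in R}(v_r\to r)$ is tame.} Again put $b_r=v_r\vee\delta$. Under the assumption of Step 2, each $v_r\wedge\delta$ implies $r$, so
\[
C\equiv\bigwedge_{r\in R}(b_r\to r\vee\delta).
\]
Let $s\in R_0$ be proper, so that $s\vee\delta$ is proper too. Under $b_s$, the formula $C$ implies $s\vee\delta$, and is therefore equivalent to
\[
(s\vee\delta)\wedge\bigwedge_{r\in R}\bigl(b_r\to(r\vee\delta)\wedge(s\vee\delta)\bigr).
\]
By (R1) there are only finitely many distinct consequents. The implications with a given consequent combine into one, whose antecedent is a join of elements $b_r$. So $C$ is tame on $b_s$.

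Under the complement in $B$ of the join of these $b_s$, each of them implies $\delta$. There $C$ is equivalent to $b_d\to d$, which is tame.

\emph{Step 5: induction on formulae.} Atomic formulae and finite connectives have been dealt with. Suppose that formulae $\phi_j$ are tame, with families $(u_{j,r})_r$. By (\ref{nf}), $\bigvee_j\phi_j$ and $\bigwedge_j\phi_j$ are equivalent to the formulae $J$ and $C$ for $v_r=\bigvee_j u_{j,r}$. Suppose that $\phi(\vec x,y)$ is tame, with family $(u_r)_r$. Since the $r(\delta)$ are sentences, (\ref{nf}) shows that $\exists y\,\phi$ and $\forall y\,\phi$ are equivalent to $J$ and $C$ for $v_r=\exists y\,u_r$.
\end{proof}

\section{Forks and independent formulae}

For $A\in L(\vec x)$, a geometric morphism $\F\to\E/A$ determines a model of $\T$ in $\F$ together with a global tuple satisfying $A$. A formula in the context $\vec x$ is said to hold in $\F$ if it holds of this tuple.

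\begin{definition}
A \emph{fork} consists of elements $w<A$ of some $L(\vec x)$, two geometric morphisms $g_j:\B_j\to\E/w$ $(j=1,2)$ with Boolean domains, and a sub-first-order formula $\beta(\vec x)$, such that

(a) $\beta$ holds in $\B_1$ and $\neg\beta$ holds in $\B_2$;

(b) for each $j$, if $s\leq A$ and $g_j^*(s\wedge w)=0$, then $s\leq w$.
\end{definition}

Condition (b) says that the closed complement of $w$ in $A$ lies in the closure of the image of each $\B_j$. A fork thus describes models which can be approached by Boolean models of two incompatible kinds.

By the \emph{Booleanization} of a topos we mean its subtopos of double-negation sheaves. Its sheafification functor inverts dense monomorphisms, and sends no non-zero object to $0$.

\begin{lemma}\label{fork}
If $\E$ is not almost Boolean, then there is a fork.
\end{lemma}

\begin{proof}
At least one of the following three cases occurs.

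\emph{Case 1: $w=u^*\vee u^{**}\neq1$ for some $u\in L(\vec x)$.} Take $A=U(\vec x)$. Let $\B_1$ and $\B_2$ be the Booleanizations of $\E/u^{**}$ and $\E/u^*$, and let $\beta$ be the geometric formula $u^{**}$. Then (a) is clear. If $s$ vanishes in $\B_1$ then $s\leq u^*$, and if it vanishes in $\B_2$ then $s\leq u^{**}$. This gives (b).

\emph{Case 2: $\delta$ is dense, and $w=u\vee(u\Rightarrow\delta)\neq1$ for some $u\in L(\vec x)$.} Take $A=U(\vec x)$, and note that $\delta\leq w$. Let $\B_1=\E/(\delta\times A)$, and let $\B_2$ be the Booleanization of the closed complement of $\delta$ in $\E/w$. Then (a) holds with $\beta=\delta$. If $s$ vanishes in $\B_1$, then $s=0$ by density. If it vanishes in $\B_2$, then $s\wedge w\leq\delta$, whence $s\leq(u\Rightarrow\delta)\leq w$.

\emph{Case 3: $\delta^*\neq0$.} Then $\delta^*\not\leq\delta$, so there is a dense $u\in L(\vec x)$ which does not contain $A=\delta^*\times U(\vec x)$. Put $w=u\wedge A$; it is dense in $A$ and different from it.

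For each context $\vec y$ and each dense $v\in L(\vec y)$, let $\B_v$ be the Booleanization of the closed complement of $w\times v$ in $\E/(w\times U(\vec y))$. Let $\B_1$ be the coproduct of the toposes $\B_v$, and $\B_2$ the Booleanization of $\E/w$. Put
\[
\beta=\bigvee_{\vec y,\ v\text{ dense}}\exists\vec y\;\neg v(\vec y).
\]
In $\B_v$ the generic tuple $\vec y$ satisfies $\neg v$, so $\beta$ holds in $\B_1$. In $\B_2$ every dense $v$ holds of all tuples, so $\neg\beta$ holds there.

For (b), let $s\leq A$ and $t=s\wedge w$. If $t$ vanishes in $\B_2$, then $t=0$. If $t$ vanishes in $\B_1$, then $t\times U(\vec y)\leq w\times v$ for all $\vec y$ and all dense $v$. The support of $t$ then lies below $\delta$; as it also lies below $\delta^*$, again $t=0$. In both cases $s=0$, since $w$ is dense in $A$.
\end{proof}

The next lemma shows that a fork allows us to simulate Kripke models. Posets are given the topology of up-sets, so that the value of a propositional formula is the set of nodes which force it.

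\begin{lemma}\label{simulate}
Given a fork, put $\pi_1=w\wedge\beta$ and $\pi_2=w\wedge\neg\beta$. Let $K$ be a poset with disjoint up-sets $P_1$ and $P_2$. Then there is a morphism $\F\to\E/A$ such that, for every infinitary propositional formula $\psi(p_1,p_2)$, the formula $\psi(\pi_1,\pi_2)$ holds in $\F$ if and only if $\psi$ is forced throughout $K$ under the valuation $p_j\mapsto P_j$.
\end{lemma}

\begin{proof}
Let $g:\B=\B_1+\B_2\to\E/A$ be induced by $g_1$ and $g_2$. Let $i:\C\to\E/A$ be the closed complement of $w$, which is non-degenerate. Let $\Y$ be the Artin gluing along the accessible left exact functor $i^*g_*$ (see \cite{Wr} and \cite[IV.9.5]{SGA}). Its objects are the triples
\[
(Y\in\B,\ \ Z\in\C,\ \ Z\to i^*g_*Y),
\]
and its colimits and finite limits are computed componentwise. Hence
\[
X\mapsto(g^*X,\ i^*X,\ i^*X\to i^*g_*g^*X)
\]
is the inverse image of a morphism $h:\Y\to\E/A$.

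The subterminal objects of $\Y$ are the pairs $(b,c)$ of subterminal objects with $c\leq i^*g_*b$. Let $e_j$ be the subterminal object of $\B$ corresponding to the summand $\B_j$, and put $a_j=(e_j,0)$. Then $\Y/a_j\simeq\B_j$, the restriction of $h$ to it is given by $g_j$, and
\[
h^*w=(1,0)=a_1\vee a_2\neq1 .
\]

Now $g_*e_2$ is the largest subobject of $A$ which vanishes in $\B_1$. By (b) it lies below $w$, so $i^*g_*e_2=0$. It follows that $\neg a_1=a_2$, and symmetrically $\neg a_2=a_1$. Therefore
\[
0,\quad a_1,\quad a_2,\quad a_1\vee a_2,\quad 1
\]
are distinct and form a Heyting subalgebra of $\Sub_{\Y}(1)$. This is the frame of opens of the space $V$ with two open points and a third point in the closure of both. By (O4) we obtain an open surjection $\Y\to\Sh(V)$.

The up-sets $P_1,P_2$ define a continuous map $K\to V$. Let $\F$ be the pullback $\Y\times_{\Sh(V)}\Sh(K)$, with projections $t:\F\to\Y$ and $q:\F\to\Sh(K)$, and map it to $\E/A$ by $ht$. By (O3), $q$ is an open surjection, and $t^*a_j=q^*P_j$.

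The truth value of $w$ in $\F$ is $q^*P_1\vee q^*P_2$. Over $q^*P_j$, our model is an inverse image of the one in the Boolean topos $\B_j$. By (O1) and (O2), $\beta$ holds over $q^*P_1$ and $\neg\beta$ holds over $q^*P_2$. So the truth value of $\pi_j$ is $q^*P_j$. The result follows, because $q^*$ preserves all the connectives and is injective on subterminal objects.
\end{proof}

It remains to produce enough formulae in two mutually exclusive variables. We use the familiar construction of universal Kripke models and de Jongh's formulae, continued through the ordinals. The idea of growing it by iterating antichains comes from \cite{dJ} and \cite{BK}; we prove the precise form that we need.

Build a class-sized poset $\K$ in stages. Start with two incomparable nodes $o_1,o_2$. At each stage, consider every antichain $X$ of the set built so far which has not yet been used, allowing $X=\emptyset$ but excluding the singletons other than $\{o_1\}$ and $\{o_2\}$. For each such $X$ add a node $\node X$, whose strict upper bounds are exactly the elements of $\up X$.

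New nodes are never placed above old ones. So each $\up n$ is a set, and $\K$ has no infinite ascending chains. Let $p_j$ be forced only at $o_j$.

\begin{lemma}\label{kripke}
For each node $n$ of $\K$ there is a sub-first-order formula $\psi_n(p_1,p_2)$ which is forced at $k$ if and only if $k\not\leq n$. Moreover, $\K$ contains an antichain which is a proper class.
\end{lemma}

\begin{proof}
We define $\psi_n$ together with a formula $\phi_n$ forced exactly on $\up n$. For $n=o_j$ take $\phi_n=p_j$ and $\psi_n=\neg p_j$. For $n=\node X$ put
\[
\theta=\bigvee_{m\in X}\phi_m,\qquad
\phi_n=\Bigl(p_1\vee p_2\vee\bigvee_{m\in X}\psi_m\Bigr)\to\theta,\qquad
\psi_n=\phi_n\to\theta .
\]
Inductively, $\theta$ is forced exactly on $\up X$. The node $n$ does not force the antecedent of $\phi_n$, so $\phi_n$ is forced on $\up n$.

Conversely, suppose that $k\notin\up X$ forces $\phi_n$. We may assume by induction that all nodes strictly above $k$ lie in $\up n$. Since $k$ does not force the antecedent, it has the form $\node Y$ and lies below every member of $X$. Thus $\up X\subseteq\up Y\subseteq\{n\}\cup\up X$. The possibility $Y=\{n\}$ was excluded, so $Y=X$ and $k=n$. Hence $\phi_n$ is forced exactly on $\up n$, and $\psi_n$ fails exactly at the nodes below or equal to $n$.

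For the second assertion, given an antichain $Y$, let $H(Y)$ be the least class which contains $Y$, and contains $\node X$ whenever $X\subseteq H(Y)$ is an antichain with at least two elements. By induction, each $h\in H(Y)$ lies below a member of $Y$, and $\up h\subseteq H(Y)\cup\up Y$. We make two observations.

(A) \emph{If $Z$ is an antichain, then the nodes $\node X$ with $X\subseteq Z$ and $|X|\geq2$ form an antichain.} Indeed, $\node X<\node{X'}$ would give $z\leq\node{X'}<z'$ for some $z,z'\in Z$.

(B) \emph{If $Y\cup\{e\}$ is an antichain and $e\notin Y$, then the nodes $\node{\{h,e\}}$ with $h\in H(Y)$ are defined and form an antichain.} Indeed, if $e$ were comparable with some $h\in H(Y)$, it would be comparable with a member of $Y$. So each $\{h,e\}$ is a two-element antichain. A relation $\node{\{h,e\}}<\node{\{h',e\}}$ would give $h<e$ or $e<e$.

We claim that $H(Y)$ is a proper class for every three-element antichain $Y$. If not, choose $Y$ such that $H(Y)$ is a set of least possible cardinality $\kappa$. By (A), $H(Y)$ contains a four-element antichain $Y'\cup\{e\}$. Then $H(Y')\subseteq H(Y)$, so $H(Y')$ has cardinality $\kappa$ by minimality. By (B), $H(Y)$ contains an antichain of cardinality $\kappa$. Applying (A) to it gives more than $\kappa$ elements of $H(Y)$, which is absurd.

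Finally, $\node\emptyset$, $\node{\{o_1\}}$, $\node{\{o_2\}}$ and $\node{\{o_1,o_2\}}$ form a four-element antichain. Applying (B) to it gives an antichain which is a proper class.
\end{proof}

\begin{proposition}\label{independent}
If $\E$ is not almost Boolean, then there are a context $\vec x$ and, for each ordinal $\alpha$, a sub-first-order formula $\chi_\alpha(\vec x)$ and a model $M_\alpha$ of $\T$ with a global tuple $\vec m_\alpha$, such that $\chi_\alpha(\vec m_\gamma)$ holds in $M_\gamma$ if and only if $\alpha\neq\gamma$.
\end{proposition}

\begin{proof}
Take a fork, by Lemma \ref{fork}, and an antichain of distinct nodes $n_\alpha$ indexed by the ordinals, by Lemma \ref{kripke}. Put $\chi_\alpha=\psi_{n_\alpha}(\pi_1,\pi_2)$, and let $(M_\gamma,\vec m_\gamma)$ be given by Lemma \ref{simulate} for the Kripke model $\up n_\gamma$. The formula $\psi_{n_\alpha}$ is forced throughout $\up n_\gamma$ if and only if $n_\gamma\not\leq n_\alpha$, that is, if and only if $\alpha\neq\gamma$.
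\end{proof}

\section{The characterization theorem}

Call a class $\cS$ of $\Sigma$-structures in toposes \emph{open-invariant} if it is closed under isomorphism and satisfies the following two conditions:

(i) if $f:\F'\to\F$ is open and $M$ is a structure in $\F$ belonging to $\cS$, then $f^*M$ belongs to $\cS$;

(ii) if $\{f_i:\F_i\to\F\mid i\in I\}$ is a jointly surjective set of open morphisms, and $M$ is a structure in $\F$ such that every $f_i^*M$ belongs to $\cS$, then $M$ belongs to $\cS$.

The first-order analogue of Caramello's theorem always holds if a proper class of axioms is allowed. The proof runs her argument inside one first-order classifying topos for each structure. We use the existence theorem of \cite{BJ} in the following form: a locally small theory has a model $G$, in a topos $\G$, of which all its models are inverse images along open morphisms. The topos $\G$ is constructed as a topos of sheaves on a syntactic category, so each of its subterminal objects is the truth value of a sentence in $G$.

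\begin{theorem}\label{classes}
A class $\cS$ of $\Sigma$-structures in Grothendieck toposes is the class of models of a class of first-order sentences if and only if it is open-invariant.
\end{theorem}

\begin{proof}
Necessity follows from (O1). Suppose that $\cS$ is open-invariant, and let $M$ be any $\Sigma$-structure in a topos.

Choose one defining formula for each definable subobject of $M$ in each context; these formulae form a set $\Phi$. Consider the atomic formulae, and the formulae obtained by applying a single connective or quantifier to a set of members of $\Phi$. Let $\T_M$ assert that each of them is equivalent to its representative in $\Phi$. Then $M$ is a model of $\T_M$, and by induction every formula is equivalent over $\T_M$ to a member of $\Phi$. So $\T_M$ is locally small; let $G$ and $\G$ be as above.

Let $v$ be the join of the subterminal objects $s$ of $\G$ such that the restriction $G|s$ belongs to $\cS$. By (i) and (ii), $G|s$ belongs to $\cS$ if and only if $s\leq v$. Choose a sentence $\theta_M$ with truth value $v$.

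Any model $N$ of $\T_M$ has the form $f^*G$ with $f$ open, and $f$ factors through an open surjection onto some $\G/s$. Hence
\[
N\in\cS\iff G|s\in\cS\iff s\leq v\iff N\models\theta_M .
\]
Let $\sigma_M$ be the sentence $\bigwedge\T_M\to\theta_M$. It holds in every member $N$ of $\cS$, because the restriction of $N$ to the truth value of $\bigwedge\T_M$ is a model of $\T_M$ which belongs to $\cS$. On the other hand, if $\sigma_M$ holds in $M$, then $M$ belongs to $\cS$. So the sentences $\sigma_M$, for all structures $M$, axiomatize $\cS$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For a geometric theory $\T$ over a signature $\Sigma$, the following conditions are equivalent:

(a) $\T$ has a first-order classifying topos;

(b) $\T$ has a sub-first-order classifying topos;

(c) for every finite string $\vec c$ of new constants, each open-invariant class of models of $\T$ over $\Sigma\cup\{\vec c\}$ is axiomatized by a first-order theory;

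(d) there is a geometric sentence $\delta$ such that every first-order formula is equivalent over $\T$ to one of the form $\bigvee_{r\in R}(u_r\wedge r(\delta))$, with the $u_r$ geometric;

(e) the classifying topos of $\T$ is almost Boolean.
\end{theorem}

\begin{proof}
Proposition \ref{normal} shows that (e) implies (d).

If (d) holds, then in each context there is only a set of first-order formulae up to equivalence, since this is so for geometric formulae. The existence theorems of \cite{BJ} and \cite{Kam} give (a) and (b). Moreover, every class of sentences over $\Sigma\cup\{\vec c\}$ is then equivalent over $\T$ to a set of sentences, so Theorem \ref{classes} gives (c).

It remains to show that (a), (b) and (c) all fail if (e) does. Take $\chi_\alpha$, $M_\alpha$ and $\vec m_\alpha$ as in Proposition \ref{independent}. The $\chi_\alpha$ form a proper class of pairwise inequivalent sub-first-order formulae in a single context, so (a) and (b) fail.

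For (c), choose constants $\vec c$ matching $\vec x$, and interpret them in $M_\alpha$ as $\vec m_\alpha$. Enumerate the first-order sentences over $\Sigma\cup\{\vec c\}$ as $(\tau_\alpha)$, indexed by the ordinals. Let $\cS$ be the class of models of $\T$ which satisfy $\chi_\alpha(\vec c)$ for every $\alpha$ such that $M_\alpha\models\tau_\alpha$. This class is open-invariant, and $M_\alpha$ belongs to it if and only if $M_\alpha\not\models\tau_\alpha$. So no single sentence axiomatizes $\cS$. Neither does any theory, since a theory is equivalent to the conjunction of its axioms.
\end{proof}

\section{Applications}

Theorem \ref{main} allows us to construct all the toposes in question.

\begin{corollary}
A geometric theory has a first-order classifying topos if and only if its classifying topos is the Artin gluing along an accessible functor $F:\B\to\C$ between Boolean toposes which preserves finite limits and finite coproducts.
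\end{corollary}

\begin{proof}
If $\E$ is almost Boolean, the second law in (\ref{laws}) gives $\delta^*\leq u\vee u^*$ for all $u$. So $\delta^*\leq\delta$, and $\delta$ is dense. Hence $\E$ is the gluing of $\E/\delta$ and its closed complement along an accessible left exact functor $F$ with $F0=0$.

It thus suffices to show that such a gluing of Boolean toposes satisfies De Morgan's law if and only if $F$ preserves binary coproducts. Consider a subobject of $(Y,Z,\xi:Z\to FY)$ with first component $Y_1$, and let $Y_2$ be the complement of $Y_1$ in $Y$. Since $F0=0$, its negation and double negation are $(Y_2,\xi^{-1}FY_2)$ and $(Y_1,\xi^{-1}FY_1)$. These cover if and only if $\xi$ factors through $FY_1+FY_2$. Taking $\xi$ to be the identity of $FY$ gives the assertion.
\end{proof}

The identity functor of $\Set$ yields the theory of one propositional variable. For another example, let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$. The ultraproduct functor $\Set/\mathbb N\to\Set$ yields the topos of sheaves on the subspace $\mathbb N\cup\{\mathcal U\}$ of $\beta\mathbb N$.

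For propositional theories, the theorem decides exactly when free complete Heyting algebras exist. Homomorphisms of complete Heyting algebras are understood to preserve implication and all meets and joins.

\begin{corollary}
The free complete Heyting algebra on a frame $L$ exists if and only if $L$ satisfies De Morgan's law and has an element $\delta$ such that the intervals $[0,\delta]$ and $[\delta,1]$ are Boolean.
\end{corollary}

\begin{proof}
Let $\T$ be the theory of completely prime filters of $L$. It is classified by $\Sh(L)$, which is almost Boolean exactly under the stated condition. The models of $\T$ in $\F$ are the frame homomorphisms $L\to\Sub_{\F}(1)$, and every complete Heyting algebra has the form $\Sub_{\F}(1)$. So if the formulae up to equivalence form a set, they form the free complete Heyting algebra on $L$. Conversely, if that algebra exists, formulae with the same value in it are equivalent, and $\T$ is locally small.
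\end{proof}

Finally, we consider coherent theories. Blass and \v{S}\v{c}edrov \cite{BS} showed that a Boolean classifying topos forces such a theory to have finitely many formulae in each context. The mere existence of a first-order classifying topos already has this consequence.

\begin{corollary}
If a coherent theory $\T$ has a first-order classifying topos, then in each context it has only finitely many geometric formulae up to equivalence. If moreover its signature is countable, it has only finitely many countable models in $\Set$ up to isomorphism.
\end{corollary}

\begin{proof}
The frame $L(\vec x)$ is the frame of opens of a spectral space $X$. Let $D\subseteq X$ be the open set given by $\delta$. The subspaces $D$ and $X\setminus D$ are $T_0$ and have Boolean frames of opens, so they are discrete. The second is also compact, and hence finite.

Suppose that $D$ is infinite. In the patch topology, $X$ is compact Hausdorff and the points of $D$ are isolated. A countably infinite subset of $D$, together with $X\setminus D$, is then a countable compact Hausdorff space. So some sequence of distinct points of $D$ converges in the patch topology, and therefore in $X$. Its even and odd terms form disjoint open sets whose closures meet, contradicting De Morgan's law. Thus $X$ and $L(\vec x)$ are finite.

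In a model in $\Set$, each $r(\delta)$ is uniformly equivalent to one of $\top$, $\bot$, $\delta$ and $\neg\delta$. By Proposition \ref{normal}, the classical first-order theory generated by $\T$ therefore has finitely many formulae in each context. So it has finitely many completions, and by the Ryll-Nardzewski theorem each of them has only one countable model.
\end{proof}

In particular, none of the coherent theories of objects, groups, rings, local rings, fields and linear orders has a first-order classifying topos.

\end{document}
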